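\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Proper Fredholm maps into a Banach space]{On the homotopy classification of $C^1$ proper Fredholm maps into a Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that proper Fredholm maps of class $C^k$ from a second countable Banach manifold into a Banach space are classified by framed cobordism whenever the model space has a $C^k$ bump function. Here $k\geq 1$ is independent of the index, and nothing is assumed about the linear group. For $k=1$ the classification also holds over every model space with an unconditional basis, even if it has no differentiable bump function. This is special to $k=1$: the open unit ball of $\ell^1$ admits no proper Fredholm map of class $C^2$.
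\end{abstract}

\maketitle

\section*{Introduction}

The use of Pontryagin's construction to classify proper Fredholm maps goes back to Elworthy and Tromba \cite{et70}. Abbondandolo and Rot \cite[Theorem 2]{ar20} found a formulation which needs no auxiliary structure: smooth proper Fredholm maps from a Hilbert manifold into Hilbert space are classified by cobordism classes of compact submanifolds, with framings defined on the whole domain. These classes were computed for non-positive index in \cite{ar20}, for index one on simply connected manifolds in \cite{ar22}, and for every index on Hilbert space itself by Rot and Toussaint \cite{rt23}.

According to \cite[Appendix C]{ar20}, the proof carries over to maps of index $n$ and class $C^{n+2}$ if the model is a separable Banach space $\E$ such that $GL(\E)$ is contractible, $\E\cong\R\times\E$, and $\E$ has a $C^{n+2}$ norm. The authors expect that class $C^1$ suffices, both for the maps and for the norm. What was known in class $C^1$ includes a smoothing theorem of Tromba \cite{tro72}, which holds under certain hypotheses on manifolds of higher regularity, and homotopy invariants obtained by finite dimensional reduction, see \cite{zr15}.

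In this paper we prove the expected classification of proper maps, and we drop the assumptions that $GL(\E)$ is contractible and $\E\cong\R\times\E$. We then ask whether any smoothness of the model space is needed. The answer is different in class $C^1$ and in class $C^2$.

Fix $1\leq k\leq\infty$ and infinite dimensional real Banach spaces $\E$ and $\F$. Let $M$ be a second countable metrizable $C^k$ manifold modeled on $\E$, and set $I=[0,1]$. A \emph{Fredholm map} is a $C^k$ map whose differentials are Fredholm operators of a fixed index. Two proper Fredholm maps $M\to\F$ are \emph{properly homotopic} if they are the ends of a proper Fredholm map $I\times M\to\F$. The set of classes of index $n$ is denoted by $\mathcal F_n^{\rm prop}[M,\F]$.

Since $TM$ need not be trivial, we phrase the definitions of \cite{ar20} in terms of sections. A \emph{formal differential} of index $n$ is a norm continuous family $A$ of Fredholm operators $A(x):T_xM\to\F$ of index $n$, defined for all $x\in M$. It is a \emph{framing} of a compact $n$-dimensional $C^k$ submanifold $X\subset M$ if $A(x)$ is onto with kernel $T_xX$ for all $x\in X$. The empty submanifold is allowed in every dimension $n\in\Z$. A \emph{framed cobordism} from $(X_0,A_0)$ to $(X_1,A_1)$ is a compact $C^k$ submanifold $W\subset I\times M$ with boundary $W\cap(\partial I\times M)$, together with a framing $B$ defined on $I\times M$, such that $W=I\times X_i$ and $B=0\oplus A_i$ for $t$ close to $i\in\{0,1\}$. If $y$ is a regular value of a proper Fredholm map $f$, the framed submanifold $(f^{-1}(y),df)$ is a \emph{Pontryagin manifold} of $f$. A \emph{bump function} is a non-zero real function with bounded support.

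\begin{maintheorem}\label{main1}
Assume one of the following conditions:
\begin{enumerate}[\rm(a)]
\item $\E$ has a bump function of class $C^k$;
\item $k=1$ and $\E$ has an unconditional basis.
\end{enumerate}
Then, for every $n\in\Z$:
\begin{enumerate}[\rm(i)]
\item Every proper Fredholm map $M\to\F$ of index $n$ is properly homotopic to one which has a regular value.
\item Two such maps with regular values are properly homotopic if and only if their Pontryagin manifolds are framed cobordant.
\item Every framed $n$-dimensional submanifold of $M$ is framed cobordant to a Pontryagin manifold.
\end{enumerate}
Hence $\mathcal F_n^{\rm prop}[M,\F]$ is in bijection with the set of framed cobordism classes in dimension $n$.
\end{maintheorem}

Statement (i) is needed because the Sard--Smale theorem is not available when $k\leq n$. For $k=1$, condition (a) says that the separable space $\E$ has a $C^1$ norm or, equivalently, a separable dual \cite[Chapter II]{dgz93}. Condition (b) adds spaces such as $\ell^1$, the Hardy space $H^1$ and the Besov spaces $B^s_{p,1}$ with $1\leq p<\infty$, on which every $C^1$ function with bounded support vanishes identically.

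For non-positive index the classification can be made explicit. A formal differential $A$ is \emph{orientable} if its determinant line bundle $\det A\to M$ is trivial.

\begin{maintheorem}\label{main2}
Assume {\rm(a)} or {\rm(b)}, let $M$ be connected, and let $A$ be a formal differential of index $n$. If $n<0$, there is exactly one class $[f]\in\mathcal F_n^{\rm prop}[M,\F]$ with $df$ homotopic to $A$. If $n=0$, these classes are in bijection with
\begin{enumerate}[\rm(i)]
\item $\Z_2$, through the mod $2$ degree, if $A$ is not orientable;
\item $\{0,1,2,\dots\}$, through the absolute value of the degree, if $A$ is orientable and some homotopy from $A$ to itself reverses the orientation;
\item $\Z$, through the degree, in the remaining case.
\end{enumerate}
The last case does not occur if $GL(\F)$ is connected.
\end{maintheorem}

Thus Theorems 2, 3 and 4 of \cite{ar20} hold in the generality expected there. One might hope to remove (a) and (b) altogether, or at least the restriction $k=1$ in (b). Both hopes are false.

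\begin{maintheorem}\label{main3}
Let $T:\E\to\ell^1$ be a bounded linear surjection and $M=\{x\in\E\mid\|Tx\|<1\}$. Then there is no proper Fredholm map of class $C^2$ from $M$ into a Banach space.
\end{maintheorem}

On this convex open set, statement (iii) of Theorem \ref{main1} fails for $(\emptyset,\id)$ and every $k\geq2$. In particular, the unit ball of $\ell^1$ carries proper Fredholm maps of class $C^1$ and none of class $C^2$, so case (b) cannot be reached by smoothing. By a theorem of James, a space with an unconditional basis either has a separable dual or contains a complemented copy of $\ell^1$ \cite[Section 3.3]{ak06}. Therefore $k=1$ is optimal for \emph{every} space which (b) adds to (a). We do not know whether Theorem \ref{main1} holds with $k=1$ for all separable model spaces, for instance $C([0,1])$, and we do not treat non-separable ones.

The proof has two parts. We first realize formal differentials by maps which are proper on the sublevels of a $C^k$ function; compare the $\sigma$-proper maps of G\k{e}ba \cite{geb69}. We then prescribe the zero set and make the map proper, using only functions which separate compact sets. Here the rescaling comes from \cite{et70} and \cite[Appendix B]{ar20}, and unwanted zeros are removed along a ray, in the spirit of Bessaga \cite{bes66}.

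In case (b), partitions of unity are replaced by diagonal operators whose entries are $C^1$ functions. Such operators go back to the approximation theory of Moulis \cite{mou71}. The extension of germs without partitions of unity, by means of bounded maps which are the identity near the origin, was developed by Atkin \cite{atk01,atk02}, see also \cite{br19}. Appendix \ref{appA} proves the variant of it that we need. The central point of case (b) is in Appendix \ref{appB}, where a descending induction over the coordinates shows that diagonal operators can force properness.

\section{Setup}

We assume (a) or (b), except in Section \ref{sec:fail}. We may also assume that there is a Fredholm operator $\E\to\F$. Then $\F$ is separable. In case (b) it has an unconditional basis, because closed subspaces of equal finite codimension in a Banach space are isomorphic. In case (a), $M$ has $C^k$ partitions of unity \cite{bf66}.

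The letter $N$ stands for $M$ or $I\times M$. In the second case, $N_\epsilon$ is the \emph{collar} $\{t<\epsilon\}\cup\{t>1-\epsilon\}$, and a map is \emph{stationary} on it if it is independent of $t$ on both parts. If $N=M$, collars are empty and references to $t$ are to be ignored. After a reparametrization, a homotopy is stationary on a collar. It then extends to $\R\times M$, a manifold which again satisfies (a) or (b).

We shall use the following elementary facts.

\begin{enumerate}[(F1)]
\item If $g$ is proper on a closed set $C$, then $g(C)$ is closed. Moreover, $\lambda g$ and $g+\kappa$ are proper on $C$ whenever $\lambda\geq1$ and $\kappa$ are continuous and $\kappa(C)$ is relatively compact.
\item If $g:M\to\F$ is Fredholm, every point has a neighborhood, which is a closed ball in a chart, on which $g$ is bounded and
\begin{equation}\label{est}
\|x-x'\|\leq c\,\bigl(\|g(x)-g(x')\|+|\pi(x-x')|\bigr)
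\end{equation}
for some $c>0$ and some bounded linear map $\pi:\E\to\R^m$. In particular, $g$ is proper on this ball. Indeed, such an estimate holds for the differential at the center and survives perturbations with small Lipschitz constant.
\item A continuous family of compact operators $T_zN\to\F$ over a closed subset of $N$ extends to $N$. The same holds with an additional parameter in $I$. This follows from Dugundji's extension theorem and a continuous partition of unity.
\end{enumerate}

\begin{proposition}\label{functions}
Bounded real $C^k$ functions on $N$ separate points, and every cotangent vector is the differential of such a function.
\end{proposition}

This is clear in case (a). Case (b) is proved in Appendix \ref{appA}. The proposition lets us extend maps from compact pieces of finite dimensional submanifolds.

\begin{lemma}\label{retraction}
Let $Y\subset N$ be a finite dimensional $C^k$ submanifold with boundary $Y\cap\partial N$, let $K\subset Y$ be compact and $\epsilon>0$. There are a $C^k$ function $\beta:N\to[0,1]$, an open set $O\supset\supp\beta$ and a $C^k$ map $r:O\to Y$ with relatively compact image, such that $\beta=0$ on $N_{\epsilon/2}$, $\beta=1$ near $K\setminus N_\epsilon$, and $r$ is the identity on a neighborhood of $K\cap O$ in $Y$.
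\end{lemma}

\begin{proof}
Finitely many $C^k$ functions on $N$, one of which is $t$, define a map which immerses $Y$ near $K$. It separates the pairs of distinct points in a neighborhood of the diagonal of $K\times K$, and finitely many further functions separate the other pairs. We get a $C^k$ map $\pi:N\to\R^m$ which embeds a relatively compact open neighborhood $Y'$ of $K$ in $Y$. The $C^k$ submanifold $\pi(Y'\setminus\partial N)$ is the image of a $C^k$ retraction $r'$, defined on an open set $O'\subset\{0<t<1\}$. Choose a smooth $\beta':\R^m\to[0,1]$ with compact support in $O'\cap\{\epsilon/2<t<1-\epsilon/2\}$ which equals $1$ near $\pi(K\setminus N_\epsilon)$. Set $O=\pi^{-1}(O')$, $\beta=\beta'\circ\pi$ and $r=(\pi|_{Y'})^{-1}\circ r'\circ\pi$.
\end{proof}

If $u:Y\to\F$ is $C^k$, then $\beta\,(u\circ r)$ extends by zero to a $C^k$ map on $N$. It has relatively compact image and differentials of finite rank.

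\section{Semiproper maps with prescribed differential}

\begin{definition}
A map $g:N\to\F$ is \emph{semiproper} if there is a $C^k$ function $\mu:N\to[0,\infty)$ such that $g$ is proper on $\{\mu\leq c\}$ for every $c$.
\end{definition}

We prove the next two lemmas here in case (a), and in Appendix \ref{appB} in case (b).

\begin{lemma}\label{integrate}
For every formal differential $A$ there is a $C^k$ map $G:M\to\F$ such that $(1-s)A(x)+s\,dG(x)$ is Fredholm for all $s\in I$ and $x\in M$.
\end{lemma}

\begin{proof}[Proof in case {\rm(a)}]
Choose a Finsler structure on $M$ and a continuous function $\delta>0$ such that all operators within distance $\delta(x)$ of $A(x)$ are Fredholm. Near any point $p$ there is a map, affine in a chart, whose differential at $p$ is $A(p)$. Hence there are an open cover $\{U_j\}$ and $C^k$ maps $g_j:U_j\to\F$ with
\begin{equation}\label{close}
\|dg_j-A\|<\delta\qquad\text{on }U_j.
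\end{equation}
Set $G=\sum\varphi_jg_j$ for a subordinate $C^k$ partition of unity. Then $dG$ differs by finite rank operators from $\sum\varphi_j\,dg_j$, which is within distance $\delta$ of $A$.
\end{proof}

\begin{lemma}\label{semi}
For every Fredholm map $g:M\to\F$ there is a semiproper $C^k$ map $\tilde g$ with the following property. If $\theta:M\to[0,1]$ is $C^k$, then $(1-\theta)g+\theta\tilde g$ is Fredholm, and it is proper on every closed set on which $g$ is proper.
\end{lemma}

\begin{proof}[Proof in case {\rm(a)}]
We can take $\tilde g=g$. By (F2) there is a $C^k$ partition of unity $\{\varphi_j\}_{j\geq1}$ such that $g$ is proper on each $\supp\varphi_j$. Every sublevel of $\mu=\sum j\varphi_j$ is covered by finitely many of these supports.
\end{proof}

\begin{proposition}\label{formal}
\begin{enumerate}[\rm(i)]
\item Every formal differential on $M$ is homotopic to the differential of a semiproper Fredholm map.
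\item Let $f_0,f_1:M\to\F$ be proper Fredholm maps, and let $B$ be a formal differential on $I\times M$ which equals $0\oplus df_i$ for $t$ close to $i$. Then there is a semiproper Fredholm homotopy $g$ from $f_0$ to $f_1$, stationary on a collar, such that $dg$ is homotopic to $B$ relative to a collar.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (i) follows by applying the two lemmas in turn. For (ii), extend $B$ to $\R\times M$ and let $G$ be given by Lemma \ref{integrate}. Let $\theta_0(t)$ and $\theta_1(t)$ be smooth cut-off functions with disjoint supports, such that $B=0\oplus df_i$ on $\supp\theta_i$, $\theta_0=1$ for $t\leq\epsilon$ and $\theta_1=1$ for $t\geq1-\epsilon$. Set
\[
h=\theta_0f_0+\theta_1f_1+(1-\theta_0-\theta_1)G.
\]
Up to finite rank, $dh$ is a convex combination of $B$ and $dG$. So the segment from $B$ to $dh$ consists of formal differentials, and it is constant on $N_\epsilon$. Let $\tilde h$ be given by Lemma \ref{semi}. Choose a cut-off function $\theta(t)$ which vanishes on $N_{\epsilon/2}$ and equals $1$ for $\epsilon\leq t\leq1-\epsilon$. On $N=I\times M$, the map $g=(1-\theta)h+\theta\tilde h$ is proper on $\overline{N_\epsilon}$ and equals $\tilde h$ outside $N_\epsilon$, so it is semiproper. Replacing $\theta$ by $s\theta$, $s\in I$, gives a homotopy from $dh$ to $dg$ relative to $N_{\epsilon/2}$.
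\end{proof}

\section{From semiproper maps to proper maps}

\begin{lemma}\label{ray}
There are smooth maps $\tau:\F\to[0,\infty)$ and $p:[0,\infty)\to\F$ such that $p=0$ on $[0,1]$, $\|p\|\leq2$, and $\tau(p(s))>s$ for all $s$.
\end{lemma}

\begin{proof}
Let $(y_j)$ be dense in $\F$. Choose inductively functionals $\ell_j$ of norm $1$ and vectors $v_j$ of norm at most $2$, such that $\ell_j(v_j)=1$ and $\ell_{j+1}$ vanishes on $y_1,\dots,y_j,v_j$. Changing the signs of $\ell_{j+1}$ and $v_{j+1}$ if necessary, we have $\ell_j(v_{j+1})\geq0$. Then $\max\{\ell_j,\ell_{j+1}\}\geq1/2$ on the segment from $v_j$ to $v_{j+1}$. Let $\psi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. Since $\ell_j\to0$ pointwise and $\|\ell_j\|=1$, the sum
\[
\tau(y)=3+\sum_{j\geq1}j\,\psi(\ell_j(y))
\]
is locally finite. Let $p$ run along the segment from $0$ to $v_1$ on $[1,2]$, and from $v_j$ to $v_{j+1}$ on $[j+1,j+2]$, being constant near the integers.
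\end{proof}

\begin{proposition}\label{proper}
Let $g:N\to\F$ be a semiproper Fredholm map. Let $Z_0$ be a compact, relatively open subset of $g^{-1}(0)$ which contains all zeros of $g$ in $\partial N$. Then there are a proper Fredholm map $f:N\to\F$ and a $C^k$ function $\lambda\geq1$ such that $f^{-1}(0)=Z_0$, $f=\lambda g$ near $Z_0\cup\partial N$, and $df-\lambda\,dg$ has finite rank everywhere.
\end{proposition}

\begin{proof}
Let $g$ be proper on the sublevels of $\mu$. We begin with an observation. If $D\subset N$ is closed and contains no zero of $g$, then by (F1) $\|g\|$ has a positive lower bound on each set $D\cap\{\mu\leq j\}$. Hence there is a smooth function $a:\R\to[1,\infty)$ with
\begin{equation}\label{grow}
a(\mu)\|g\|>2+\mu\qquad\text{on }D.
\end{equation}

The set $Z_1=g^{-1}(0)\setminus Z_0$ is closed, and $\mu$ is proper on it. By Proposition \ref{functions} and compactness, some $C^k$ map $\pi:N\to\R^m$ sends $Z_0$ and $Z_1\cap\{\mu\leq\sup_{Z_0}\mu\}$ to disjoint sets. The image of $Z_1$ under $(t,\mu,\pi)$ is then closed, and disjoint both from the compact image of $Z_0$ and from $\{t=0\}\cup\{t=1\}$. Composing with a smooth function, we obtain a $C^k$ function $\chi:N\to[0,1]$ which is $0$ near $Z_0\cup\partial N$ and $1$ near $Z_1$. Apply \eqref{grow} to the closure of $\{0<\chi<1\}$ and set
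\[
g_1=a(\mu)g,\qquad\sigma=\chi\cdot(\tau\circ g_1),\qquad g_2=g_1-p\circ\sigma.
\]
Where $\chi=0$ we have $g_2=g_1$. Where $0<\chi<1$ we have $\|g_1\|>2\geq\|p\|$, so $g_2\neq0$. A zero of $g_2$ with $\chi=1$ would give $\sigma=\tau(g_1)=\tau(p(\sigma))>\sigma$. Thus $g_2^{-1}(0)=Z_0$.

By (F1), $g_2$ is proper on the sublevels of $\mu_2=\mu+\sigma$. Apply \eqref{grow} to $g_2$, $\mu_2$ and $D=\{\mu_2\geq c\}$, with $c$ so large that $D\cap Z_0=\emptyset$. We get $a_2\geq1$ such that $f=a_2(\mu_2)g_2$ satisfies $\|f\|>\mu_2$ on $D$. The inverse image of a compact set under $f$ therefore lies in a sublevel of $\mu_2$, and is compact. The other claims hold with $\lambda=a_2(\mu_2)a(\mu)$.
\end{proof}

\section{The framed cobordism class is a proper homotopy invariant}

We replace the Sard--Smale theorem by a finite dimensional reduction, as in the $C^1$ degree theory of \cite{zr15}.

\begin{lemma}\label{regular}
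Let $h:N\to\F$ be a proper Fredholm map which is stationary on $N_{2\epsilon}$ and has only regular zeros there. Then there is a bounded $C^k$ map $\kappa$ from $N$ into a finite dimensional subspace of $\F$, vanishing on a collar, such that $0$ is a regular value of $h+\kappa$.
\end{lemma}

\begin{proof}
Since $h^{-1}(0)$ is compact, $h$ is transverse to a finite dimensional subspace $V\subset\F$ on an open neighborhood $U$ of $h^{-1}(0)$. By (F1), $\|h\|>\delta$ outside $U$ for some $\delta>0$. Then $Y=U\cap h^{-1}(V)$ is a finite dimensional $C^k$ manifold, and $K=Y\cap\{\|h\|\leq\delta\}$ is compact.

In finite dimensions, maps transverse to a point are open and dense in the strong topology, also in class $C^1$ \cite[Chapter 3, Theorem 2.1]{hir76}. Approximate $h|_Y$ by such a map and interpolate inside $N_{2\epsilon}$. This gives a $C^k$ map $\kappa_0:Y\to V$ with $\|\kappa_0\|\leq\delta$, vanishing on $Y\cap N_\epsilon$, such that $0$ is a regular value of $h|_Y+\kappa_0:Y\to V$.

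With $\beta$ and $r$ from Lemma \ref{retraction}, set $\kappa=\beta\,(\kappa_0\circ r)$. Then $\|\kappa\|\leq\delta$, and $\kappa=\kappa_0$ near $K$ in $Y$. Every zero of $h+\kappa$ lies in $K$. There the differential of $h+\kappa$ is onto modulo $V$ and maps $TY$ onto $V$, so it is onto.
\end{proof}

\begin{proposition}\label{invariance}
Every proper Fredholm map $f:M\to\F$ is properly homotopic to one for which $0$ is a regular value. Pontryagin manifolds of properly homotopic maps are framed cobordant.
\end{proposition}

\begin{proof}
For the first claim, apply Lemma \ref{regular} to $f$ and use the homotopy $f+t\kappa$. For the second, take a proper homotopy from $f_0$ to $f_1$ and subtract from it a smooth path joining the two given regular values. After a reparametrization, Lemma \ref{regular} applies to the resulting map $h$. The required framed cobordism is $\bigl((h+\kappa)^{-1}(0),d(h+\kappa)\bigr)$.
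\end{proof}

\section{Proper maps with prescribed zero set}

\begin{proposition}\label{realize}
Let $(W,B)$ be a framed submanifold of $N=M$ or a framed cobordism in $N=I\times M$. Let $g:N\to\F$ be a semiproper Fredholm map which is stationary on $N_{2\epsilon}$ and satisfies $g^{-1}(0)\cap N_{2\epsilon}=W\cap N_{2\epsilon}$. Assume that $dg$ is homotopic to $B$ relative to $N_{2\epsilon}$. Then there is a proper Fredholm map $f:N\to\F$ with $f^{-1}(0)=W$, such that $f=\lambda g$ on $\partial N$ for a $C^k$ function $\lambda\geq1$. If $N=M$, then $df$ is homotopic to $B$ through framings of $W$.
\end{proposition}

\begin{proof}
We write $\equiv$ for equality up to operators of finite rank. A \emph{framing along $W$} is a continuous family of surjections $T_zN\to\F$ with kernel $T_zW$, defined only for $z\in W$.

\medskip\noindent\emph{Step 1: we change the framing along $W$.}
Let $B_s$ be the given homotopy, with $B_0=B$ and $B_1=dg$. Patching local parametrices over the compact space $I\times W$, we obtain a continuous family $P_s(z):\F\to T_zN$ with $P_sB_s\equiv\id$. Choose $0=s_0<\dots<s_m=1$ such that $\|(B_s-B_{s_j})P_{s_j}\|<1$ on $W$ for $s\in[s_j,s_{j+1}]$. Define $H_s:W\to GL(\F)$ by
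\[
H_0=\id,\qquad H_s=\bigl(\id+(B_s-B_{s_j})P_{s_j}\bigr)H_{s_j}\quad\text{for }s\in[s_j,s_{j+1}].
\]
By induction, $H_sB\equiv B_s$. Each $H_sB$ is a framing along $W$. In particular $B'=H_1B$ satisfies $B'\equiv dg$ on $W$, with equality on $W\cap N_{2\epsilon}$.

\medskip\noindent\emph{Step 2: we make $W$ a regular part of the zero set.}
Apply Lemma \ref{retraction} with $K=Y=W$. The map $g_1=g-\beta\,(g\circ r)$ vanishes on $W$ and equals $g$ near $W\cap N_{2\epsilon}$. Hence the operators $C(z)=B'(z)-dg_1(z)$, $z\in W$, have finite rank, vanish on $T_zW$, and are zero for $z\in N_{2\epsilon}$.

For $z\in W\setminus N_{2\epsilon}$, write $C(z)$ as a finite sum $\sum\ell_i\otimes v_i$ with $\ell_i|_{T_zW}=0$. Choose bounded $C^k$ functions $\varphi_i$ with $d\varphi_i(z)=\ell_i$. The map
\[
u_z=\sum_i(\varphi_i-\varphi_i\circ r)\,v_i:O\to\F
\]
vanishes on $W\cap O$, and $du_z(z)=C(z)$. Given $\eta>0$, the conditions $\beta=1$ and $\|du_z-C\|<\eta$ hold on a neighborhood of $z$ in $W$. Finitely many of these neighborhoods, belonging to points $z_j$, cover $W\setminus N_{2\epsilon}$. Choose $C^k$ functions $\theta_j\geq0$ on $W$ supported in them, with $\sum\theta_j\leq1$ and with equality on $W\setminus N_{2\epsilon}$. Then
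\[
g_2=g_1+\beta\sum_j(\theta_j\circ r)\,u_{z_j}
\]
vanishes on $W$, and there $dg_2-B'=\sum\theta_j(du_{z_j}-C)$ has norm less than $\eta$. Both $B'$ and $dg_2$ vanish on $TW$. So for small $\eta$, the segment between them consists of framings along $W$. In particular, $W$ is open in $g_2^{-1}(0)$. The difference $g_2-g$ vanishes on $N_{\epsilon/2}$, has relatively compact image and has differentials of finite rank. Thus $g_2$ is a semiproper Fredholm map.

\medskip\noindent\emph{Step 3: conclusion.}
Proposition \ref{proper}, applied to $g_2$ and $Z_0=W$, gives $f$. Now let $N=M$. Follow $B_s$ by the segments from $dg$ to $dg_2$ and from $dg_2$ to $df\equiv\lambda\,dg_2$. This is a path of formal differentials from $B$ to $df$. Similarly, follow $H_sB$ by the segments from $B'$ to $dg_2$ and from $dg_2$ to $df=\lambda\,dg_2$. This is a path of framings along $W$. On $W$, the two paths have the same ends and differ by finite rank operators. Extend the difference by (F3), keeping it zero at both ends, and add it to the first path. The result is a path of framings of $W$.
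\end{proof}

\section{The classification theorem}

\begin{proof}[Proof of Theorem \ref{main1}]
Proposition \ref{invariance} gives (i) and one implication of (ii).

For the other implication, we may translate the maps $f_0$ and $f_1$ so that both regular values are $0$. Let $(W,B)$ be a framed cobordism between their Pontryagin manifolds. Proposition \ref{formal}(ii) provides a map $g$ to which Proposition \ref{realize} applies. We obtain a proper Fredholm homotopy from $\lambda_0f_0$ to $\lambda_1f_1$, where $\lambda_0,\lambda_1\geq1$ are $C^k$ functions. By (F1), $(1-t+t\lambda_i)f_i$ is a proper Fredholm homotopy from $f_i$ to $\lambda_if_i$. This proves (ii).

Finally, let $(X,A)$ be a framed submanifold. Propositions \ref{formal}(i) and \ref{realize} give a proper Fredholm map $f$ with $f^{-1}(0)=X$, and a path $A_t$ of framings of $X$ from $A$ to $df$. If the path is constant near its ends, then $(I\times X,0\oplus A_t)$ is a framed cobordism. This proves (iii).
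\end{proof}

\section{The classification in non-positive index}

We adapt the computation of \cite[Section 8]{ar20}; see \cite{fpr94} for the underlying notion of orientability. Let $(X_0,A_0)$ and $(X_1,A_1)$ be framed submanifolds of dimension zero. Let $A_t$ be a homotopy from $A_0$ to $A_1$ which is constant near its ends, and set $\widehat A=0\oplus A_t$. If $W$ is a cobordism from $X_0$ to $X_1$, then $\det\widehat A=\ker\widehat A=TW$ near $\partial W$.

\begin{lemma}\label{arcs}
If $\widehat A$ is homotopic, relative to a collar, to a framing of $W$, then this identification extends to an isomorphism $TW\cong\det\widehat A|_W$. The converse holds if $W$ is a union of arcs.
\end{lemma}

\begin{proof}
The first claim holds because $\det B|_W=TW$ for a framing $B$. For the converse, choose a finite dimensional subspace $V\subset\F$ transverse to $\widehat A$ along $W$, and consider the vector bundle $\xi=\widehat A^{-1}(V)$ over $W$. At each point, the exact sequences
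\[
0\to TW\xrightarrow{\ \iota\ }\xi\xrightarrow{\ q\ }V\to0
\]
form a space with two components. They are distinguished by the sign of the induced isomorphism $TW\to\det\xi\otimes(\det V)^*=\det\widehat A$. So the sequence given near $\partial W$ by the inclusion and $\widehat A$ extends over the arcs. If $P$ is a bundle projection of $TN|_W$ onto $\xi$, then $B'=\widehat A+(q-\widehat A)P$ is onto with kernel $\iota(TW)$.

The complement of the origin in $\R\times\E$ is simply connected. Hence the inclusion $\iota_0:TW\to TN$ is joined to $\iota$ by injective bundle maps $\iota_s$ which are independent of $s$ near $\partial W$. For a continuous family of left inverses $L_s$ and $s'$ close to $s$, the automorphism $\id+(\iota_{s'}-\iota_s)L_s$ takes $\iota_s$ to $\iota_{s'}$. A finite product $G$ of such automorphisms satisfies $G\iota_0=\iota$. Then $B'G$ is a framing along $W$, which equals $\widehat A$ near $\partial W$ and differs from $\widehat A$ by finite rank operators. Extend the difference by (F3), keeping it zero on a collar.
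\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{main1}, we must determine the framed cobordism classes whose framing is homotopic to $A$. For $n<0$ all submanifolds are empty, and any homotopy frames the empty cobordism.

Let $n=0$. At a point where a formal differential is invertible, its determinant line is canonically $\R$. An orientation therefore gives a sign to each point of a framed submanifold. The degree is the sum of these signs, and the mod $2$ degree is the parity of the number of points. All values occur: a finite rank perturbation makes $A$ invertible at finitely many given points, with prescribed signs, and it extends by (F3).

A framing $B$ of a cobordism is homotopic, relative to a collar, to $0\oplus A_t$, where $A_t$ is the restriction of $B$ to $TM$. So Lemma \ref{arcs} applies. Suppose that $A$ is orientable, and carry an orientation along $A_t$. An arc satisfies the condition of the lemma exactly when it joins points of opposite signs in the same end of $I\times M$, or points of equal signs in different ends. Since $M$ is connected and infinite dimensional, a cobordism made of such arcs exists exactly when the degrees agree. The homotopy $A_t$ is arbitrary, which gives (ii) and (iii). If $A$ is not orientable, any two of the points can be joined by an arc satisfying the condition, after inserting a loop along which $\det A$ is non-trivial if necessary. This gives (i).

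If $GL(\F)$ is connected, join the identity to a hyperplane reflection within $GL(\F)$ and return along the straight segment. The determinant bundle is non-trivial over this loop $R_t$, so the homotopy $R_tA$ reverses the orientation of $A$.
\end{proof}

\section{The classification fails in class $C^2$}\label{sec:fail}

It is classical that a $C^1$ function on $\ell^1$ can be kept almost constant while the norm increases, see \cite{bf66} and \cite[Chapter III]{dgz93}. We apply this idea to a function built from the inverse of $df$, following the proof of Ekeland's principle \cite{eke74}.

\begin{proof}[Proof of Theorem \ref{main3}]
Suppose that $f:M\to\F$ is a proper Fredholm map of class $C^2$. For a bounded operator $R:\F\to\ell^1$, let $\|R\|_*$ be the infimum of $\|R|_Y\|$ over the closed subspaces $Y$ of finite codimension. This is a continuous seminorm, and it vanishes exactly on the compact operators.

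Let $S(x):\F\to\E$ be an inverse of $df(x)$ modulo finite rank. It is unique modulo finite rank, and locally it can be chosen to be $C^1$ in $x$. The range of $TS(0)$ has finite codimension, so this operator is not compact. After rescaling $f$ we have $\|TS(0)\|_*=2$. The Hahn--Banach theorem gives a linear functional $\Psi$ with $|\Psi(R)|\leq\|R\|_*$ and $\Psi(TS(0))=2$. Then
\[
a(x)=\Psi(TS(x))
\]
is a well defined $C^1$ function on $M$. Set $u(x)=|a(x)-2|-\|Tx\|$, so that $u>-1$ and $u(0)=0$. Define a closed, reflexive and transitive relation on $M$ by
\[
x'\preceq x\quad\Longleftrightarrow\quad u(x')+\tfrac12\|f(x')-f(x)\|\leq u(x).
\]
Starting from $x_0=0$, choose $x_{j+1}\preceq x_j$ with $u(x_{j+1})\leq\inf\{u(x')\mid x'\preceq x_j\}+2^{-j}$. Since $u$ is bounded below, $(f(x_j))$ is a Cauchy sequence. By properness, a subsequence of $(x_j)$ converges to some $x\in M$. We have $x\preceq x_j$ for all $j$, and therefore
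\begin{equation}\label{minimal}
x'\preceq x\quad\Longrightarrow\quad u(x')\geq u(x).
\end{equation}

Write $S=S(x)$. From $u(x)\leq0$ we get $\|TS\|_*\geq a(x)>1$. Let $Q_m$ be the projection of $\ell^1$ onto the first $m$ coordinates. Given a small $t>0$, choose $m$ with $\|Tx-Q_mTx\|\leq t^2$. The conditions
\[
df(x)Sy=y,\qquad da(x)Sy=0,\qquad Q_mTSy=0
\]
define a closed subspace of finite codimension in $\F$. It contains a unit vector $y$ with $\|TSy\|\geq1$. For $x'=x+tSy$ we obtain
\[
\|Tx'\|\geq\|Tx\|+t-2t^2,\qquad a(x')=a(x)+o(t),\qquad\|f(x')-f(x)\|=t+o(t).
\]
The error terms are uniform in $y$, because $\|Sy\|\leq\|S\|$. Thus $u(x')\leq u(x)-t+o(t)$, and $x'\preceq x$ for small $t$. This contradicts \eqref{minimal}.
\end{proof}

\appendix

\section{Cut-off maps without bump functions}\label{appA}

In both appendices we assume (b). We renorm $\E$ and $\F$ so that every bounded diagonal operator $\diag(a_i)$, with respect to the unconditional basis $(e_i)_{i\geq1}$, has norm $\sup|a_i|$. In either space, $Q_m$ is the projection onto the first $m$ coordinates, and $Q_0=0$.

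A sequence $(\lambda_i)$ of real $C^1$ functions on $M$ is \emph{admissible} if, locally in charts, $\lambda_i$ and $d\lambda_i$ are bounded uniformly in $i$. The map $\Lambda(x)=\diag(\lambda_i(x))$ is then locally Lipschitz. It need not be differentiable, but it preserves the class $C^1$.

\begin{lemma}\label{multiplier}
If $(\lambda_i)$ is admissible and $g:M\to\F$ is $C^1$, then $x\mapsto\Lambda(x)g(x)$ is $C^1$. Its differential is $\Lambda\,dg+K$, where the operator $K(x)h=\diag(d\lambda_i(x)h)\,g(x)$ is compact.
\end{lemma}

\begin{proof}
We work in a ball of a chart on which $\|d\lambda_i\|\leq c$. The finite rank operator $Q_mK(x)$ depends continuously on $x$, and
\[
\|K(x)-Q_mK(x)\|\leq c\,\|g(x)-Q_mg(x)\|.
\]
The right-hand side is continuous in $x$ and tends to zero pointwise as $m\to\infty$. Hence $K(x)$ is compact and $K$ is continuous. The increment of $\Lambda g$ from $x$ to $x+h$ is
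\[
\Lambda(x+h)\bigl(g(x+h)-g(x)\bigr)+\bigl(\Lambda(x+h)-\Lambda(x)\bigr)g(x).
\]
The first term is $\Lambda(x)dg(x)h+o(\|h\|)$. For each $m$, the second one differs from $K(x)h$ by at most $o(\|h\|)+2c\|h\|\,\|g(x)-Q_mg(x)\|$. Since $m$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{blid}
There is a Lipschitz $C^1$ map $b:\E\to\E$ with $\|b\|\leq1$ and $b(x)=x$ for $\|x\|\leq1/4$.
\end{lemma}

\begin{proof}
Mollification in $Q_i\E$ gives smooth $2$-Lipschitz functions $\lambda_i:\E\to[0,1]$ which equal $1$ where $\|Q_ix\|\leq1/4$ and $0$ where $\|Q_ix\|\geq1$. The map $b(x)=\Lambda(x)x$ is $C^1$ by Lemma \ref{multiplier}. The indices with $\|Q_ix\|<1$ form an initial segment, and $\lambda_i(x)$ and $d\lambda_i(x)$ vanish for all other indices. Hence $\|b(x)\|\leq1$ and $\|db(x)\|\leq3$.
\end{proof}

\begin{proposition}\label{cutoffs}
For each $p\in M$, let a chart at $p$ and an open neighborhood $W_p$ of $p$ in its domain be given. Let $p_1\in M$. Then there are points $p_2,p_3,\dots$, open sets $B_l\subset V_l\subset W_{p_l}$ containing $p_l$, and $C^1$ maps $u_l:M\to\X_l$ into separable Banach spaces, such that:
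\begin{enumerate}[\rm(i)]
\item the sets $B_l$ cover $M$, and $u_l=0$ on $B_1\cup\dots\cup B_{l-1}$;
\item $\|u_l\|\geq1$ on $D_l:=V_l\setminus(V_1\cup\dots\cup V_{l-1})$;
\item $u_l$ is Lipschitz on $V_l$ in the chart given at $p_l$;
\item every $C^1$ map from $W_{p_1}$ into a Banach space agrees on $V_1$ with a $C^1$ map defined on $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Two balls at positive distance in $\E$ are strictly separated by a functional. Taking finite products of functions of such functionals, we obtain:
\begin{itemize}
\item[(S)] Given two finite families of balls, with each ball of the first at positive distance from each ball of the second, some smooth function $\E\to[0,1]$ equals $1$ on the first family and $0$ on the second.
\end{itemize}

\noindent\emph{Step 1: choice of neighborhoods.}
Fix a locally finite cover of $M$ by chart domains $U_a$. Fix closed sets $C_a\subset\operatorname{int}C_a'\subset C_a'\subset U_a$ such that the $C_a$ cover $M$. A subscript $a$ on a ball or a distance refers to the chart $U_a$, and $\partial C'_a$ is the frontier of $C_a'$. For each $p$ choose an open neighborhood $V_p^+\subset W_p$ such that, for all $a$:
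\begin{itemize}
\item $V_p^+$ is disjoint from those of the sets $C_a$, $C_a'$, $\partial C_a'$ which do not contain $p$;
\item if $p\in C_a'$, then $V_p^+\subset U_a$;
\item if $p\in C_a$, then $V_p^+\subset C_a'\cap B_a(p,\frac13\dist_a(p,\partial C_a'))$;
\item if $p\in\partial C_a'$, then $V_p^+\subset B_a(p,\frac13\dist_a(p,C_a))$.
\end{itemize}
For each of the finitely many $a$ with $p\in C_a'$, choose $r_{p,a}>0$ with $\overline B_a(p,12r_{p,a})\subset V_p^+$. Let $V_p$ be an open neighborhood of $p$ inside all the balls $B_a(p,r_{p,a})$. We take it so small that these finitely many charts are Lipschitz on $V_p$ with respect to the chart given at $p$. For a finite set $S\subset M$, write $V_S=\bigcup_{p\in S}V_p$ and $V_S^+=\bigcup_{p\in S}V_p^+$.

\medskip\noindent\emph{Step 2: every $C^1$ map $\varphi$ from $V_S^+$ into a Banach space agrees on $V_S$ with a $C^1$ map on $M$.}
Fix $a$. List the balls $B_a(p,r_{p,a})$, $p\in S\cap C_a'$, as $\Delta_1,\dots,\Delta_m$, with centers $c_j$ and radii $r_1\geq\dots\geq r_m$. By (S), there is a smooth $\psi_j:\E\to[0,1]$ which is $1$ on $\Delta_j$ and $0$ on all $\Delta_i$ at positive distance from $\Delta_j$. Define on $\E$
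\[
\theta_j=\psi_j\prod_{i<j}(1-\psi_i),\qquad b_j(x)=c_j+12r_j\,b\Bigl(\frac{x-c_j}{12r_j}\Bigr),\qquad\varphi_a=\sum_j\theta_j\,(\varphi\circ b_j).
\]
Let $x\in\Delta_i$. Then $\sum\theta_j(x)=1$. If $\theta_j(x)\neq0$, then $j\leq i$ and $\dist(\Delta_i,\Delta_j)=0$, so $\|x-c_j\|\leq3r_j$ and $b_j(x)=x$. Hence $\varphi_a=\varphi$ on all $\Delta_i$, and in particular on $V_S\cap C_a'$.

Now let $S'\supset S$ be finite. By (S) and Step 1, there is a smooth function $U_a\to[0,1]$ which is $1$ on $V_p^+$ for $p\in S'\cap C_a$, and $0$ on $V_q^+$ for $q\in S'\cap\partial C_a'$. Restrict it to $V_{S'}^+\cap C_a'$ and extend it by zero. Since it vanishes near $V_{S'}^+\cap\partial C'_a$, we get a $C^1$ function $\chi_a$ on $V_{S'}^+$, and $\chi_a=1$ on $V_{S'}^+\cap C_a$. The map $\sum\chi_a\varphi_a/\sum\chi_a$ is $C^1$ on $V_{S'}^+$ and equals $\varphi$ on $V_S$.

Repeat this along finite sets $S\subset S'\subset S''\subset\cdots$ such that $V_S,V_{S'},\dots$ cover $M$. On each of these open sets the resulting sequence of maps is eventually constant. Its limit is the required extension.

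\medskip\noindent\emph{Step 3: the maps $u_l$.}
Given $p$, choose $a$ with $p\in C_a$ and $r>0$ with $\overline B_a(p,2r)\subset V_p$. On $U_a$ set $w_p(x)=y-b(y)$, where $y=(x-p)/r$. This map is Lipschitz in the chart $U_a$, vanishes on $B_p:=B_a(p,r/4)$, and has norm at least $1$ outside $V_p$.

Let $q\in M$. If $V_q^+$ meets $V_p^+$, then $q\in C_a'$, so $w_p$ is defined on $V_p^+\cup V_q^+$. Otherwise, extend $w_p|_{V_p^+}$ to $V_q^+$ by a constant unit vector. In both cases Step 2 yields a $C^1$ map $w_{pq}:M\to\E$ which vanishes on $B_p$, has norm at least $1$ on $V_q\setminus V_p$, and is bounded and Lipschitz on $V_q$ in the chart given at $q$.

Choose $p_2,p_3,\dots$ so that the sets $B_l=B_{p_l}$ cover $M$, and let $V_l=V_{p_l}$. Set $u_1=1$ and
\[
u_l=w_{p_1p_l}\otimes\dots\otimes w_{p_{l-1}p_l}\qquad(l\geq2),
\]
with values in the projective tensor product of $l-1$ copies of $\E$. The norm of $u_l$ is the product of the norms of its factors, and (i)--(iii) follow. Property (iv) is Step 2 for $S=\{p_1\}$.
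\end{proof}

\begin{corollary}\label{bump}
For every neighborhood $U$ of a point $p\in M$ there is a $C^1$ map $u$ from $M$ into a separable Banach space, such that $u=0$ near $p$ and $\|u\|\geq1$ outside $U$.
\end{corollary}

\begin{proof}
Take $p_1=p$, $W_p\subset U$ and $u=(u_l)_{l\geq2}$, with values in the $\ell^1$-sum of the spaces $\X_l$. Locally only finitely many components are non-zero. The sets $D_l$, $l\geq2$, cover $M\setminus V_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{functions} in case {\rm(b)}]
Functionals composed with the maps of Corollary \ref{bump} separate points. Proposition \ref{cutoffs}(iv) realizes every cotangent vector at $p$ by a function, which we may take to vanish at $p$. Composition with $\arctan$ makes these functions bounded. For $N=I\times M$, apply this to $\R\times M$.
\end{proof}

\section{Fredholm maps without bump functions}\label{appB}

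Let $\X$ be a separable Banach space, and let $\ell_1,\ell_2,\dots$ be functionals of norm one with $\|y\|=\sup\ell_j(y)$. Let $m_i$ be a smooth $1$-Lipschitz function on $\X$ with $\max_{j\leq i}\ell_j-1/i\leq m_i\leq\max_{j\leq i}\ell_j$, obtained by smoothing the maximum in $\R^i$. With $\psi$ as in the proof of Lemma \ref{ray}, set $\zeta_i=\psi\circ m_i:\X\to[0,1]$. These smooth functions have the following properties.
\begin{enumerate}[(Z1)]
\item They are uniformly Lipschitz, $\zeta_i(0)=0$, and $\zeta_i(y)\to\psi(\|y\|)$ for all $y$.
\item If $Z\subset\{\|y\|\geq1\}$ is a finite union of sets of diameter at most $1/4$, then $\zeta_i=1$ on $Z$ for all large $i$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{integrate} in case {\rm(b)}]
Let $\delta$ be as in case (a). By Proposition \ref{cutoffs}(iv), the local maps used there may be replaced by $C^1$ maps defined on all of $M$. By Corollary \ref{bump} and the Lindel\"of property, we find open sets $B_j\subset U_j$ and $C^1$ maps $g_j$, $u_j$ on $M$, for $j\geq1$, such that the $B_j$ cover $M$, \eqref{close} holds, $u_j=0$ on $B_j$, and $\|u_j\|\geq1$ outside $U_j$. Set
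\[
\varphi_{j,i}=(1-\zeta_i\circ u_j)\prod_{m<j}\zeta_i\circ u_m,\qquad\varphi_j=\lim_{i\to\infty}\varphi_{j,i}.
\]
The functions $\varphi_j\geq0$ have sum $1$, and $\varphi_j=0$ outside $U_j$. For each $j$ the sequence $(\varphi_{j,i})_i$ is admissible, and the corresponding diagonal operator $\Lambda_j(x)$ differs from $\varphi_j(x)\id$ by a compact operator. Moreover $\Lambda_j=0$ on $B_m$ for $m<j$, so the sum $G=\sum\Lambda_jg_j$ is locally finite. By Lemma \ref{multiplier}, $G$ is $C^1$ and $dG-\sum\varphi_j\,dg_j$ is compact. Since $\|\sum\varphi_j\,dg_j-A\|<\delta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{semi} in case {\rm(b)}]
We take $\tilde g=\Lambda g$ for a suitable admissible sequence with $\lambda_i\geq1$. For any such sequence, $\Lambda(x)$ is invertible, so $\Lambda g$ is Fredholm by Lemma \ref{multiplier}. If $K\subset\F$ is compact, then so is the closure $\widehat K$ of the set
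\[
\{\diag(a_i)y\mid y\in K,\ 0\leq a_i\leq1\},
\]
because this set is bounded and its tails are uniformly small. We have
\begin{equation}\label{solid}
(\Lambda g)^{-1}(K)\subset g^{-1}(\widehat K),
\end{equation}
so $\Lambda g$ is proper on every closed set on which $g$ is. The same applies to $(1-\theta)g+\theta\Lambda g$, which comes from the admissible sequence $1-\theta+\theta\lambda_i\geq1$. It remains to choose $(\lambda_i)$ so that $\Lambda g$ is semiproper.

Apply Proposition \ref{cutoffs}, taking for $W_p$ the interiors of the balls in (F2). The sets $D_l$ form a partition of $M$. For numbers $\eta_l>0$ to be fixed and for $i\geq0$, let
\[
D_{l,i}=\{x\in D_l\mid\|g(x)-Q_ig(x)\|\leq\eta_l\}.
\]
These sets increase with $i$, and their union is $D_l$. Let $c_l$ and $\pi_l$ be the data of \eqref{est} on $W_{p_l}$. The maps $Q_ig$ and $\pi_l$ are bounded there and take values in finite dimensional spaces. So $D_{l,i}$ splits into finitely many sets on which both maps oscillate by at most $\eta_l$. By \eqref{est}, these sets have diameter at most $4c_l\eta_l$, a bound which does not depend on $i$.

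Since $u_l$ is Lipschitz on $V_l$, we can therefore fix $\eta_l$ so small that, for every $i$, the set $u_l(D_{l,i})$ is a finite union of sets of diameter at most $1/4$. By (Z2) there is an index $s(l,i)$ such that
\[
\rho_{l,i}:=\zeta_{s(l,i)}\circ u_l\quad\text{equals $1$ on }D_{l,i}.
\]
Define
\[
\lambda_i=1+\sum_{l\geq1}\frac{l}{\eta_l}\,\rho_{l,i}\quad(i\geq1),\qquad\mu=\sum_{l\geq1}l\,\rho_{l,0}.
\]
On $B_j$, all terms with $l>j$ vanish. Hence $\mu$ is $C^1$, and $(\lambda_i)$ is admissible by (Z1). We claim that
\begin{equation}\label{dichotomy}
\max\{\|\Lambda(x)g(x)\|,\ \mu(x)\}\geq l\qquad\text{for all }x\in D_l.
\end{equation}
Let $x\in D_l$ satisfy $\|\Lambda(x)g(x)\|<l$. Suppose that $x\in D_{l,i}$ for some $i\geq1$. For every $m\geq i$ we then have $x\in D_{l,m}$, and so $\lambda_m(x)\geq l/\eta_l$. It follows that
\[
\|g(x)-Q_{i-1}g(x)\|\leq\frac{\eta_l}{l}\,\|\Lambda(x)g(x)\|\leq\eta_l,
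\]
that is, $x\in D_{l,i-1}$. Since $x\in D_{l,i}$ for large $i$, descending induction gives $x\in D_{l,0}$. Thus $\mu(x)\geq l$, which proves \eqref{dichotomy}.

Let $K\subset\F$ be compact and $c\in\R$. By \eqref{solid} and \eqref{dichotomy}, the closed set $(\Lambda g)^{-1}(K)\cap\{\mu\leq c\}$ is covered by finitely many of the sets $W_{p_l}\cap g^{-1}(\widehat K)$. These are relatively compact by (F2). Hence $\Lambda g$ is semiproper.
\end{proof}

\end{document}
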